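\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fr}{\mathfrak}
\DeclareMathOperator{\Aut}{Aut}

\title{The Open Orbits of Quasihomogeneous Compact Complex 3-Folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to finite covers, the homogeneous manifolds that occur
as open orbits of complex Lie groups in compact complex 3-folds. No
algebraicity or K\"ahler condition is imposed. Such an orbit either has a
compactification from a short list of simple models, or is
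$SL_2/\Gamma$ with $\Gamma$ a convex cocompact Kleinian group. In the
latter case the compactification is bimeromorphically unique, unless
$\Gamma$ is virtually $\Z$. The main tool, valid in every dimension, is a
coarse Lipschitz retraction of the universal cover of the open orbit onto
its fundamental group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A connected compact complex manifold $X$ is quasihomogeneous, or almost
homogeneous, when a connected complex Lie group $G$ acts on it
holomorphically with an open orbit $\Omega=G/H$. We then say that $X$ is a
\emph{compactification} of $\Omega$. We always take $G$ simply connected
and the kernel of the action discrete, which loses no generality.

For algebraic actions, every homogeneous space has a compactification, and
the open orbit determines it up to equivariant birational equivalence.
Both statements fail for holomorphic actions. For instance, let $E$ be an
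elliptic curve. The orbit $\C\times E$ of the affine group of the line is
open in $\PP_1\times E$ and also in a Hopf surface. On the other hand,
$SL_2(\C)/SL_2(\Z)$ has no compactification at all.

The first classification problem is therefore to decide which $G/H$ can be
compactified, and to find a simple model for each. Potters \cite{Po}
classified the quasihomogeneous surfaces. In dimension three, the compact
homogeneous manifolds were found by Tits \cite{Ti} and all homogeneous
manifolds by Winkelmann \cite{Wi}. The K\"ahler case was studied by Akao
\cite{Ak}, see also \cite{HO}, and Kebekus \cite{Ke} gave simple models
for algebraic actions of linear groups.

There is one more source of examples. Let $\Gamma<SL_2=SL_2(\C)$ be
discrete, with domain of discontinuity $O\subset\PP_1$. It is \emph{convex
cocompact} if $(\mathbb H^3\cup O)/\Gamma$ is compact. This includes
finite groups and cocompact lattices. The group $SL_2$ is the complement
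of $\PP_1\times\PP_1$ in a 3-dimensional quadric, and for convex cocompact
$\Gamma$ the complex space
$$
X_\Gamma:=\bigl(SL_2\cup(\PP_1\times O)\bigr)/\Gamma
$$
is compact. This construction is due to Guillot \cite{Gu}; see also
\cite{Fu,Ka}.

We solve the problem for all compact complex 3-folds and all groups.

\begin{thm}\label{main}
Let $\Omega=G/H$ have dimension three.

\textup{(A)} Suppose $G\cong SL_2$. Then $\Omega$ has a compactification
if and only if $H$ is convex cocompact. If moreover $H$ is not virtually
$\Z$, every compactification is equivariantly bimeromorphic to $X_H$, and
any two compactifications are linked by a diagram
$X\leftarrow\tilde X\rightarrow X'$ whose arrows are sequences of
equivariant blow-ups along smooth rational curves.

\textup{(B)} Suppose $G\not\cong SL_2$ and that $\Omega$ has a
compactification. Then a finite unramified cover of $\Omega$ is the open
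$G$-orbit in one of the following:
\begin{enumerate}
\item a projective 3-fold on which $G$ acts through a linear algebraic
group;
\item a bundle over a complex torus whose fiber is a point, $\PP_1$ or a
rational surface;
\item a principal elliptic bundle over a rational surface;
\item a bundle over $\PP_1$ whose fiber is a 2-dimensional torus or a
$\PP_1$-bundle over an elliptic curve;
\item a compact quotient of a 3-dimensional solvable group by a discrete
subgroup.
\end{enumerate}
\end{thm}

Type (1) is the subject of \cite{Ke}. Part (B) classifies orbits. It does
not classify the bimeromorphic types that share a given orbit.

\begin{cor}\label{adim}
The compact complex 3-folds $X$ of algebraic dimension zero for which
$\Aut^0(X)$ is not solvable are exactly the smooth equivariant
bimeromorphic models of the spaces $X_\Gamma$, with $\Gamma$
non-elementary and convex cocompact.
\end{cor}

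Both parts of theorem~\ref{main} rest on a result that holds in any
dimension. Write $|g|$ for the word length in $G$ with respect to a fixed
compact symmetric neighborhood of $e$. The group
$\Gamma:=H/H^0=\pi_1(\Omega)$ acts from the right on the universal cover
$G/H^0$.

\begin{thm}\label{retract}
Suppose that $G/H$ has a compactification. Then $\Gamma$ is finitely
presented, and the following holds.
\begin{enumerate}
\item There are a finite generating set of $\Gamma$ and a map
$r:G/H^0\to\Gamma$ with $r(eH^0)=1$, $r(x\gamma)=r(x)\gamma$ and
$|r(gx)r(x)^{-1}|_\Gamma\le|g|$. In particular $|hH^0|_\Gamma\le|h|$ for
all $h\in H$.
\item There is a neighborhood $U$ of $e$ in $G$ such that $gx=x\gamma$,
with $g\in U$ and $x\in G/H^0$, implies $\gamma=1$.
\end{enumerate}
\end{thm}

For $G$ semisimple and $H$ discrete and Zariski dense, the
compactification problem was posed by Fujiki \cite{Fu}.
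Theorem~\ref{retract} shows that $H$ must then be quasi-isometrically
embedded and free of non-trivial unipotent elements. In the other
direction, compactifications for Anosov subgroups are constructed in
\cite{GGKW}. Fujiki's lecture concerns $SL_2$ and $PSL_2$. I know no
published proof of part (A) beyond the existence of $X_\Gamma$, but part
(A) may overlap with results announced there, and I claim no priority over
those.

\section{Existence of Coarse Retractions}\label{s2}

The complement $D=X\setminus\Omega$ is the locus where the vector fields
from $\fr g=\mathrm{Lie}(G)$ fail to span, so it is analytic. We use three
standard consequences.

By functorial resolution \cite{BM}, we may resolve singularities and
equivariant meromorphic maps equivariantly, and we may assume that
$D=\bigcup D_j$ is a divisor with simple normal crossings. By the
Grauert--Remmert extension theorem and resolution, every finite cover of
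$\Omega$ has a compactification if $\Omega$ has one. Finally,
\begin{equation}\label{fix}
\text{the fixed set of any $g\in G$ in $\Omega$ has finitely many
components,}
\end{equation}
because it is Zariski open in a compact analytic set.

\begin{notation}
Let $s_j$ be the canonical section of $\mathcal O(D_j)$. The real oriented
blow-up $X^\flat$ consists of the points $x\in X$ together with, for each
$j$, a closed real ray in the fiber $\mathcal O(D_j)_x$ that contains
$s_j(x)$.
\end{notation}

Locally $X^\flat$ is $([0,\infty)\times S^1)^k\times\C^{n-k}$. It is thus
a compact manifold with corners whose interior is $\Omega$, and
$\pi_1(X^\flat)=\Gamma$. The group $G$ acts on $\mathcal O(D_j)$ and
preserves $s_j$, so it acts continuously on $X^\flat$. This action lifts
to the universal cover $\tilde X^\flat\supset G/H^0$, where it commutes
with the free, proper and cocompact action of $\Gamma$.

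The passage from such an action to a retraction is a variant of the
\v{S}varc--Milnor argument. Kapovich and Leeb \cite{KL} use it for
bordifications of symmetric spaces.

\begin{proof}[Proof of theorem~\ref{retract}]
Since $X^\flat$ is compact, $\Gamma$ is finitely presented. Choose a
compact set $\Phi\ni eH^0$ with $\Phi\Gamma=\tilde X^\flat$. Choose a
$\Gamma$-equivariant map $r:\tilde X^\flat\to\Gamma$ with
$x\in\Phi\,r(x)$ and $r(eH^0)=1$. Let $\mathcal B$ be the neighborhood
defining $|g|$. By properness,
$$
\mathcal S=\{\gamma\in\Gamma:\mathcal B\Phi\cap\Phi\gamma\neq\emptyset\}
$$
is finite. It contains $r(bx)r(x)^{-1}$ for all $b\in\mathcal B$. Hence
$r(gx)r(x)^{-1}$ is a product of $|g|$ elements of $\mathcal S$. Taking
$x=eH^0$ and $g\in H$ shows that $\mathcal S$ generates $\Gamma$. This
proves (1).

If (2) fails, there are $g_n\to e$ with $g_nx_n=x_n\gamma_n$ and
$\gamma_n\ne1$. After translating $x_n$ and conjugating $\gamma_n$ we have
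$x_n\in\Phi$ and $\gamma_n\in\mathcal S$. In the limit a non-trivial
element of $\Gamma$ has a fixed point, which is impossible.
\end{proof}

To apply (1) we use the stable length $\ell(g)=\lim|g^n|/n$, and likewise
$\ell_\Gamma$. It is invariant under conjugation and subadditive on
commuting elements. By the theorem, $\ell_\Gamma(hH^0)\le\ell(h)$. A prime
denotes the commutator subgroup.

\begin{lem}\label{stable}
Let $R$ be a simply connected solvable complex Lie group. The stable
length of $g\in R$ equals that of its image in $R/R'$, taken with respect
to the image of the generating set. In particular $\ell$ vanishes on $R'$.
\end{lem}

\begin{proof}
If $R'\neq\{e\}$, Lie's theorem gives a closed normal subgroup
$Z\cong\C$ contained in $R'$. By induction it suffices to prove
$\ell(g)=\ell(gZ)$.

We first show that $\ell(z)=0$ for $z\in Z$. If $Z$ is not central, then
$z$ is conjugate to $z^2$ and this is clear. Suppose that $Z$ is central
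and $c=\ell(z)>0$. Since $|z^n|\ge c|n|$, the function
$f(x)=\inf_{n\in\Z}(|xz^{-n}|+cn)$ is finite. It satisfies
$f(zx)=f(x)+c$ and $|f(gx)-f(x)|\le|g|$. Average $f(gx)-f(x)$ over $x$
with an invariant mean on the abstract solvable group $R$. The result is a
homomorphism $R\to\mathbb R$ with value $c$ at $z\in R'$, a contradiction.

Now write $g^k=g_1z$ with $z\in Z$ and $|g_1|=|g^kZ|$. Either $g_1$
commutes with $z$, or $g_1z$ is conjugate to $g_1$ by an element of $Z$.
In both cases $k\ell(g)\le\ell(g_1)\le|g^kZ|$. Letting $k\to\infty$ gives
$\ell(g)\le\ell(gZ)$. The opposite inequality is trivial.
\end{proof}

\begin{cor}\label{discrete}
Suppose that $G$ is solvable, that $\Omega$ has a compactification and
that $\Gamma$ is free abelian. Then $\Gamma$ embeds as a discrete subgroup
in the vector group $G/G'H^0$.
\end{cor}

\begin{proof}
Fix a norm on $G/G'$, and let $\bar\gamma$ be the image of $\gamma$ in
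$G/G'H^0$. Represent $\gamma$ by an $h\in H$ whose image in $G/G'$
realizes the quotient norm $\|\bar\gamma\|$. Then
$\ell_\Gamma(\gamma)\le\ell(h)\le\mathrm{const}\cdot\|\bar\gamma\|$, and
$\ell_\Gamma$ is the restriction of a norm on $\Gamma\otimes\mathbb R$.
\end{proof}

The last lemma of this section is specific to dimension three.

\begin{lem}\label{noloops}
Suppose that $G$ is solvable of dimension three, that $\Gamma<G$ is
discrete but not cocompact, and that $G/\Gamma$ has a compactification.
For every compact set $K\subset G'$ there is a conjugate of $\Gamma$ which
meets $K$ at most in $e$.
\end{lem}

\begin{proof}
Let $Z\subset D$ be a minimal non-empty $G$-stable closed analytic subset.
It is smooth and connected, and all orbits in it have the same dimension.
Hence $x\mapsto\fr g_x$ is a holomorphic map from $Z$ to a Grassmannian.
Its image contains a fixed point by Borel's theorem. By minimality
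$\fr g_x$ is a constant ideal $\fr k$. Either $\dim\fr g/\fr k\le1$, or
$Z$ is a compact quotient of a 2-dimensional group by a discrete subgroup,
hence a torus.

Let $L$ be a $G$-linearized line bundle on $Z$. Then $\fr k$ acts on $L$
by constant scalars. If $\dim\fr g/\fr k\le1$, it follows that $G$ acts on
$L$ through an abelian group. The same holds in the torus case, because
the commutator gives a holomorphic map $Z\times Z\to\C^*$.

Apply this to the bundles $\mathcal O(D_j)|_Z$. We find that $G'$ fixes a
point of $X^\flat$, and therefore a point $x\in\tilde X^\flat$. Take
$x_n\in G$ tending to $x$. If the lemma fails, then $k_nx_n=x_n\gamma_n$
with $k_n\in K$ and $\gamma_n\ne1$. By properness we may take $\gamma_n$
constant, and then it fixes $x$. This is impossible.
\end{proof}

\section{Equivariant Meromorphic Fibrations}\label{s3}

We now split off the algebraic part of $X$. The construction refines the
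normalizer fibration of Tits \cite{Ti,HO}.

\begin{prop}\label{fibration}
After an equivariant modification of $X$, there is an equivariant
surjection $\pi:X\to Y$ with connected fibers such that:
\begin{enumerate}
\item $Y$ is normal and projective, $G$ acts on it through a linear
algebraic group, and $V:=\pi(\Omega)=G/J$ is Zariski open in $Y$;
\item $H^0$ is normal in $J$;
\item the fiber $F$ over $eJ$ is smooth, $J/H$ is an open $J^0$-orbit in
$F$, and $h^0(F,-mK_F)\le1$ for all $m\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the equivariant meromorphic maps $X\dashrightarrow\PP(W)$, where
$W$ is a finite-dimensional $G$-module. Choose one whose image has maximal
dimension, make it holomorphic, and let $\pi$ be its Stein factorization.
Then $Y$ carries a $G$-linearized ample bundle $L$, and (1) follows from
Chow's theorem. We have $\pi^{-1}(V)=G\times^JF$. Thus $F$ is smooth, and
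its Zariski open subset $J/H$ is connected.

By maximality and the Segre embedding, every map of the kind considered is
constant on $F$. One such map is $x\mapsto\fr g_x$, which gives (2).
Others are defined by the sections of $-mK_X+n\pi^*L$. For $n\gg0$ the
sheaf $\pi_*\mathcal O(-mK_X)\otimes L^n$ is globally generated, so these
sections restrict onto $H^0(F,-mK_F)$. This gives (3).
\end{proof}

Since $Y\setminus V$ is algebraic and $G$-stable, $V$ is an orbit of the
Zariski closure of $G$. Properties (1)--(3) persist if we replace $V$ by a
finite cover, $Y$ by its normalization in that cover, and $\Omega$ by the
pull-back.

The following classical fact provides models for abelian fibers.

\begin{lem}\label{abelian}
A connected abelian complex Lie group $C$ has a compactification $\bar C$
which is a $\PP_k$-bundle over a complex torus. Here $k\geq0$, and the
torus may be a point.
\end{lem}

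\begin{proof}
Write $C=\C^n/\Lambda$ and let $W$ be the real span of $\Lambda$. Choose a
primitive sublattice $\Lambda_1$ spanning a real complement of $W\cap iW$
in $W$, and a complex complement $N$ of $W+iW$ in $\C^n$. Then
$C_1=(\C\Lambda_1\oplus N)/\Lambda_1\cong(\C^*)^a\times\C^b$ is a closed
cocompact subgroup. Put $\bar C=C\times^{C_1}\PP_{a+b}$.
\end{proof}

We will also use the theorem of Potters \cite{Po}: \emph{a
quasihomogeneous compact surface is rational, a $\PP_1$-bundle over an
elliptic curve, a Hopf surface with abelian fundamental group, or a
torus.}

\section{The case of a one-dimensional base}\label{s4}

Throughout this section $Y\cong\PP_1$. We begin with the fiber.

\begin{lem}\label{fiber}
The group $C=\Aut^0(F)$ is abelian of dimension two, say
$C=\fr c/\Lambda$, and $\Lambda$ spans $\fr c$ over $\C$. Unless $F$ is a
torus, $C$ has finite index in $\Aut(F)$.
\end{lem}

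\begin{proof}
Take two generically independent vector fields $v_1,v_2$ on $F$. The
coefficients of any other field in this frame are quotients of
anticanonical sections, hence constant. So $\dim C=2$, and
$v_1\wedge v_2$ vanishes exactly outside the open orbit. By
proposition~\ref{fibration}(3), a meromorphic function on $F$ which is
holomorphic on the open orbit must be constant.

This excludes rational $F$, for then $C$ is a solvable linear algebraic
group and its orbits are affine. If $F$ is a torus, $C$ is abelian.

Let $F$ be a $\PP_1$-bundle over an elliptic curve. The algebraic group
$C$ surjects onto that curve, so it is not linear. A 2-dimensional
non-abelian Lie algebra has trivial center, so $C$ must be abelian. The
group $\Aut(F)$ fixes $K_F$ and the class of a fiber, hence an ample
class. It therefore has finitely many components.

Let $F=(\C^2\setminus0)/\Pi$ be a Hopf surface, with $\Pi$ abelian of rank
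one, and let $g\in\Pi$ be a contraction in Poincar\'e--Dulac normal form.
If $g=\mathrm{diag}(\beta^m,\beta)$ with $m\geq1$, then a finite cover of
$F$ has two independent anticanonical sections. This contradicts
proposition~\ref{fibration}(3), since Iitaka dimension is invariant under
finite covers. Otherwise the centralizer of $g$ is either the diagonal
group or $\{(a^mz_1+bz_2^m,az_2)\}$. Both are connected and abelian. As
$\Aut(\Pi)$ is finite, a finite index subgroup of the normalizer of $\Pi$
centralizes $g$. The assertions about $C$ follow.

Finally, a linear form on $\fr c$ which vanishes on $\Lambda$ defines a
holomorphic function on the open orbit. Its differential is meromorphic on
$F$, so the function is meromorphic, hence constant.
\end{proof}

\begin{prop}\label{curve}
If $\dim Y=1$ and $\dim G>3$, then a finite cover of $\Omega$ has a
compactification of type \textup{(1)}, \textup{(2)} or \textup{(4)}.
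\end{prop}

\begin{proof}
We first show that $J/J^0=\pi_1(V)$ acts on $\fr c$ through a finite
group. Otherwise $V=\C^*$, and $F$ is a torus by lemma~\ref{fiber}. Then
$\fr j$ is an ideal consisting of vertical fields. The flow of an element
of $\fr g\setminus\fr j$ identifies the pull-back of $\Omega$ to the
universal cover of $V$ with $\C\times F$. The elements of $\fr j$ become
entire maps $v:\C\to\fr c$. Since $\Lambda$ injects into $\Gamma$,
theorem~\ref{retract}(2) gives an $\epsilon>0$ such that none of the
convex sets
$$
\{v(t):v\in\fr j,\ \|v\|\le\epsilon\},\qquad t\in\C,
$$
contains a non-zero point of $\Lambda$. By Minkowski's theorem their
volumes are bounded. Thus $\det(v_1(t),v_2(t))$ is bounded, hence
constant, for all $v_1,v_2\in\fr j$. Cramer's rule gives $\dim\fr j=2$,
contrary to $\dim G>3$.

After a finite cover of $V$, the group $J$ therefore acts on $J/H\cong C$
by translations, and $\Omega\to V$ is an equivariant principal $C$-bundle.
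If $V=\PP_1$, then $G\times^J\bar C$ is of type (4), or of type (1) in case
$\bar C=\PP_2$.

Now let $V$ be $\C$ with coordinate $t$, or $\C^*$ with coordinate
$z=e^{2\pi it}$. The vertical fields form an abelian ideal $\fr a$. The
quotient $\fr g/\fr a$ is spanned by $\partial_t$, or, when $V=\C$,
possibly by $\partial_t$ and $t\partial_t$. In particular $G$ is solvable.
Lift $\partial_t$ to $A\in\fr g$, taking $A\in\fr g'$ in the second case.
The flow of $A$, corrected by a constant vertical field if $V=\C^*$,
trivializes the bundle. So $\Omega=V\times C$ and
$A=\partial_t+\mathrm{const}$.

Every element of $\fr g$ has the form $\xi+v$, where $\xi$ is a field on
$V$ and $v:V\to\fr c$ is holomorphic. Taking the bracket with $A$ shows
that $dv/dt$ lies in $\fr b:=\fr a\cap\fr g'$. As $\fr b$ is stable under
$d/dt$, the space $\fr u=\{v(t):v\in\fr b\}$ does not depend on $t$. The
map $\Lambda\to G/G'H^0$ is the restriction of a linear map on $\fr c$
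which kills $\fr u$. By corollary~\ref{discrete}, $\Lambda$ embeds
discretely in $\fr c/\fr u$.

If $\fr u=0$, all $v$ are constant and $\PP_1\times\bar C$ is a
compactification of type (1) or (2). Otherwise, since $\Lambda$ spans
$\fr c$, the space $\fr u$ is a line and $\Lambda$ maps isomorphically to
a lattice in $\fr c/\fr u$. Each $v$ is constant modulo $\fr u$.

We claim that each $v$ is a regular algebraic function on $V$. If
$V=\C^*$, or if $t\partial_t$ occurs, the finite-dimensional space $\fr b$
is stable under $z\partial_z$, respectively $t\partial_t$. It then
consists of Laurent polynomials, respectively polynomials, and the claim
follows. There remains the case $V=\C$, $\fr g=\fr a\oplus\C A$. Take a
basis $\lambda_1,\lambda_2$ of $\Lambda$ and write
$\lambda_2=\tau\lambda_1+u$, where $\tau\ne0$ and $0\neq u\in\fr u$. The
space $\fr a$ is spanned by its elements of the form $v=\lambda_1+f$, with
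$f:\C\to\fr u$. The fixed sets of $\exp(v)$ and $\exp(\tau v)$ in $\Omega$
are
$$
\{f=0\}\times C\qquad\text{and}\qquad\{f=u/\tau\}\times C.
$$
By \eqref{fix} and Picard's theorem, $f$ is a polynomial. This proves the
claim.

Write $\fr c=\fr u\oplus\C$ and $W=V\times\fr u$, so that
$\Omega=(W\times\C)/\Lambda$. Both $G$ and $\Lambda$ act on the factor
$\C$ by translations. On $W$ they act by maps
$(y,w)\mapsto(\varphi(y),w+f(y))$, with $\varphi$ affine and $f$ regular
of bounded degree. Such maps form a linear algebraic group. If $\bar W$ is
a smooth projective compactification for this group, then
$(\bar W\times\C)/\Lambda$ is of type (2).
\end{proof}

\section{The case of a two-dimensional base}\label{s5}

Here proposition~\ref{fibration}(3) forces $F=J/H$ to be an elliptic curve
$E=\C/\Lambda$.

\begin{prop}\label{surface}
If $\dim Y=2$ and $\dim G>3$, then a finite cover of $\Omega$ has a
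compactification of type \textup{(3)}.
\end{prop}

After a finite cover of $V$, the group $J$ acts on $E$ by translations,
that is, by a homomorphism $\rho:J\to E$ with kernel $H$. If $V$ is
compact, $\Omega$ is itself of type (3). Assume from now on that it is
not.

A simply connected complex Lie group has a faithful holomorphic
representation. Combining one with the action on $Y$, we embed $G$ as a
Zariski dense subgroup in a linear algebraic group $\hat G$ that acts
algebraically on $V=\hat G/\hat J$. Then $\hat G'=G'$ and
$J=G\cap\hat J$. After another finite cover, $\hat J$ is connected. Set
$M=(\hat J\cap G')^0\subset J$.

\begin{lem}\label{unipotent}
The homomorphism $\rho$ kills all unipotent elements of $M$.
\end{lem}

\begin{proof}
The non-compact surface $V$ retracts to a homogeneous space of a compact
group, of real dimension at most three. So $\pi_2(V)$ has rank at most
one, and $\Lambda$ has infinite image in $\Gamma$. This image is central,
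with quotient $\pi_1(V)$.

The group $\pi_1(V)$ is abelian, and its rank is the dimension of the
largest algebraic torus onto which $V$ maps equivariantly. Suppose the
rank is two. Then $V=(\C^*)^2$, the lattice $\Lambda$ injects into
$\Gamma$, and $\fr j$ consists of vertical fields, that is, of holomorphic
functions $V\to\C$. By theorem~\ref{retract}(2), for some $\epsilon>0$ the
discs $\{v(y):v\in\fr j,\ \|v\|\le\epsilon\}$ avoid
$\Lambda\setminus0$. These functions are thus bounded, hence constant, and
$\dim G=3$. This was excluded. So the rank is at most one and $\Gamma$ is
virtually abelian.

Let $v\in\fr m$ be nilpotent with $\rho_*(v)\neq0$. After rescaling $v$,
the element $h=\exp(v)$ lies in $H$ and has infinite order in $\Gamma$. As
$\Gamma$ is virtually abelian, $\ell(h)\ge\ell_\Gamma(hH^0)>0$.

On the other hand, take a Levi decomposition $\fr g=\fr s\oplus\fr r$.
Since $v\in\fr g'$ is nilpotent, it lies in $\fr p'+[\fr g,\fr r]$ for some
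Borel subalgebra $\fr p\subset\fr s$. This space equals
$(\fr p+\fr r)'$, because $\fr pW=W$ for every non-trivial irreducible
$\fr s$-module $W$. Lemma~\ref{stable}, applied to the simply connected
group with Lie algebra $\fr p+\fr r$, gives $\ell(h)=0$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of proposition~\ref{surface}]
Let $M_+$ and $\hat J_+$ be the subgroups generated by the unipotent
elements. The group $M$ contains $\hat J'$, and in particular the
semisimple part of $\hat J$. Hence $M\cap\hat J_+=M_+$. So $M/M_+$ is a
subtorus, and therefore a direct factor, of $T=\hat J/\hat J_+$. Let
$\chi:\hat J\to T$ be the projection. By lemma~\ref{unipotent} there is a
homomorphism $\varepsilon:T\to E$ such that $\rho-\varepsilon\chi$
vanishes on $M$.

The group $J/M$ is abelian and maps to the vector group $G/G'$ with finite
kernel. Its image is the kernel of
$$
G/G'\longrightarrow\hat G/\hat J\hat G'\cong\C^a\times(\C^*)^b.
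$$
This kernel is the sum of a vector subspace and a group $\Z^b$ whose
generators are linearly independent modulo that subspace. A suitable
finite index subgroup $J_1/M$ of $J/M$ maps isomorphically onto it.
Consequently $(\rho-\varepsilon\chi)|_{J_1}$ extends to a holomorphic
homomorphism $\theta:G\to E$.

The principal $T$-bundle $\hat G/\hat J_+\to V$ is given by linearized
algebraic line bundles. It extends equivariantly to a smooth projective
compactification of $V$. Pull it back to a $T$-bundle $P$ on a smooth
projective compactification $Y_1$ of the finite cover $G/J_1$. The surface
$Y_1$ is rational. Let $G$ act on $P\times^TE$ by its action on $P$
combined with translation by $\theta$. Then $J_1$ acts on the fiber over
the base point by $\varepsilon\chi+\theta=\rho$. So $G/(H\cap J_1)$ is an
open orbit in $P\times^TE$.
\end{proof}

\section{The case of discrete isotropy}\label{s6}

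Now $\dim G=3$ and $H=\Gamma$. The group $G$ is solvable or isomorphic to
$SL_2$, and the two cases need different methods.

\subsection{Solvable groups}

\begin{prop}\label{solvable}
If $G$ is solvable and $\Omega=G/\Gamma$ has a compactification, then it
has one of type \textup{(1)}, \textup{(2)} or \textup{(5)}.
\end{prop}

We may assume that $\Omega$ is not compact. The group $\Gamma$ is finitely
generated, and it is torsion-free because $G$ is.

\begin{lem}\label{delta}
The group $\Delta=\Gamma\cap G'$ is trivial.
\end{lem}

\begin{proof}
Suppose not. By lemma~\ref{stable}, $\ell_\Gamma$ vanishes on $\Delta$, so
$\Gamma$ is not virtually abelian. The group $G'$ is a vector group. By
theorem~\ref{retract}(2), no non-zero element of $\Delta$ lies in a line
on which $G$ acts by a non-trivial character. If $\dim G'=1$, it follows
that $G'$ is central. This contradicts lemma~\ref{noloops}.

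So $G=\C^2\rtimes\C$, where $t$ acts by $e^{tN}$ and $N$ has eigenvalues
$\nu_1,\nu_2\ne0$. The group $\Delta$ meets each eigenline of $N$
trivially. Hence $\Delta$ and $N\Delta$ span $\C^2$.

An element $\gamma\in\Gamma$ acts on $\C^2$ by $e^{t_\gamma N}$ and
preserves $\Delta$. If all these maps had finite order, all $t_\gamma$
would lie in $(2\pi i/\nu_1)\Q$. Then $\Gamma/\Delta$ would be cyclic and
$\Gamma$ virtually abelian. So one of the maps, say $P$, has infinite
order. Let $\alpha,\beta$ be its eigenvalues. The characteristic
polynomial of $P$ on the lattice $\Delta$ has its roots among
$\alpha,\beta,\bar\alpha,\bar\beta$. It annihilates $P$ on all of $\C^2$,
since it does so on $\Delta$ and $N\Delta$.

If $|\alpha|=|\beta|$, all roots have modulus one. By Kronecker's theorem
a power of $P$ is unipotent and different from the identity. Its fixed
line is an eigenline of $N$ and contains a non-zero element of $\Delta$,
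which is impossible.

So $|\alpha|\neq|\beta|$. The real span of $\Delta$ is then the direct sum
of its intersections with the two eigenlines, of real dimensions
$k_1,k_2$. In a metric making the eigenlines orthogonal, the covolume of
$e^{tN}\Delta$ in its real span is
$$
\mathrm{const}\cdot\bigl|e^{(k_1\nu_1+k_2\nu_2)t}\bigr|.
$$
By Minkowski's theorem and theorem~\ref{retract}(2), this function is
bounded away from zero, so it is constant. By Minkowski's theorem again,
every conjugate $e^{tN}\Delta$ has a non-zero element in a fixed ball.
This contradicts lemma~\ref{noloops}.
\end{proof}

\begin{proof}[Proof of proposition~\ref{solvable}]
By lemma~\ref{delta} and corollary~\ref{discrete}, $\Gamma$ is free
abelian and embeds discretely in $G/G'$. If $G$ is abelian,
lemma~\ref{abelian} applies.

\emph{Suppose that $\dim G'=2$ or that $G$ is the Heisenberg group.} We
can write $G=\C^2\rtimes\C$ in such a way that $\Gamma$ embeds discretely
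in the quotient $\C$. In the Heisenberg case this is because the image of
the abelian group $\Gamma$ in $G/G'$ lies in a complex line. In
coordinates $(w,t)$, the algebra $\fr g$ is spanned by the constant fields
in $w$ and by $A=\partial_t+(Nw)\partial_w$. An element $\gamma$ acts by
$$
(w,t)\mapsto(w+e^{tN}b_\gamma,\,t+t_\gamma).
$$
If $\Gamma$ is trivial, $G$ acts on $\PP_3$. If $\Gamma$ has rank two,
$(\PP_2\times\C)/\Gamma$ is of type (2).

If $\Gamma$ has rank one, normalize its generator so that $t_\gamma=1$.
Choose an exponential polynomial $f$ with $f(t+1)-f(t)=e^{tN}b_\gamma$,
and replace $w$ by $w-f(t)$. Then $\Omega=\C^2\times\C^*$ and
$A=\partial_t+(Nw+p(t))\partial_w$, where $p=Nf-df/dt$. The function $p$
is a periodic exponential polynomial, hence a Laurent polynomial in
$z=e^{2\pi it}$. So $G$ acts through the linear algebraic group of maps
$(w,z)\mapsto(Lw+q(z),cz)$, with $L\in GL_2$ and $q$ of bounded degree.
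This gives type (1).

\emph{In the remaining case}, $\fr g$ is spanned by $\partial_w$,
$\partial_t+w\partial_w$ and $\partial_s$ on $\C^3$, and $\gamma$ acts by
$$
(w,t,s)\mapsto(w+b_\gamma e^t,\,t+t_\gamma,\,s+s_\gamma).
$$
If some $e^{t_\gamma}\neq1$, commutativity gives
$b_\gamma=c(e^{t_\gamma}-1)$ for all $\gamma$. Replacing $w$ by $w-ce^t$
then makes all $b_\gamma$ zero and leaves the fields unchanged. Whenever
all $b_\gamma$ vanish we have $\Omega=\C\times C$ with $C=\C^2/\Gamma$,
and $\PP_1\times\bar C$ is of type (1) or (2).

So let all $t_\gamma$ lie in $2\pi i\Z$, and let some $b_\gamma\ne0$. Not
all of the $t_\gamma$ vanish. Otherwise $t$ would be a function on
$\Omega$, and left translation by an element with $b_\gamma\ne0$ would
have fixed set $\{e^t=1\}$, contrary to \eqref{fix}. Thus
$\Gamma=\Gamma_0\oplus\Z\gamma_1$, where $t_\gamma=0$ on $\Gamma_0$ and
$t_{\gamma_1}=2\pi ik\neq0$.

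Subtract from $s$ a multiple of $t$, and from $w$ a multiple of $te^t$, so
that $\gamma_1$ moves only $t$. With $z=e^{t/k}$, the fields become
$$
\partial_w,\qquad\partial_s,\qquad
k^{-1}z\partial_z+c_1\partial_s+(w+c_2z^k)\partial_w.
$$
We obtain $\Omega=(W\times\C)/\Gamma_0$ with $W=\C\times\C^*$. Here
$\Gamma_0$ acts by $(w,z,s)\mapsto(w+b_\gamma z^k,z,s+s_\gamma)$ and
embeds discretely in the $s$-line. On $W$, both $G$ and $\Gamma_0$ act
through the linear algebraic group of maps
$(w,z)\mapsto(aw+b+b'z^k,cz)$. If $\Gamma_0$ has rank two,
$(\bar W\times\C)/\Gamma_0$ is of type (2). If it has rank at most one,
subtract from $w$ a multiple of $z^ks$ so that $\Gamma_0$ moves only $s$.
This changes the fields only by multiples of $z^k\partial_w$. Then
$\bar W\times\PP_1$ is a compactification of type (1).
\end{proof}

\subsection{The group $SL_2$}

Write $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and
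$Q=\{[g:w]\in\PP_4:\det g=w^2\}$. The boundary of $G$ in $Q$ consists of
the classes of rank one matrices. It is $\PP_1\times\PP_1$, with the
second factor recording the row space. The map
$[g:w]\mapsto g^*g/\mathrm{tr}(g^*g)$ sends $Q$ onto the closed ball
$\mathbb H^3\cup\PP_1$. It is proper and equivariant for right
multiplication. The preimage of $\mathbb H^3\cup O$ is
$W_\Gamma=G\cup(\PP_1\times O)$, and $X_\Gamma=W_\Gamma/\Gamma$.

\begin{prop}\label{cc}
The manifold $G/\Gamma$ has a compactification if and only if $\Gamma$ is
convex cocompact.
\end{prop}

\begin{proof}
If $\Gamma$ is convex cocompact, it acts properly and cocompactly on
$W_\Gamma$, and we take an equivariant resolution of $X_\Gamma$.
Conversely, by theorem~\ref{retract}(1), $\Gamma$ is finitely generated
and its orbit maps to $\mathbb H^3$ are quasi-isometric embeddings. This
is a standard characterization of convex cocompactness; see \cite{KLP}.
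\end{proof}

\begin{prop}\label{unique}
If $\Gamma$ is not virtually $\Z$, the identity of $G/\Gamma$ extends to a
bimeromorphic map $X\dashrightarrow X_\Gamma$ for every compactification
$X$.
\end{prop}

By Selberg's lemma $\Gamma$ has a torsion-free subgroup of finite index.
It suffices to treat that subgroup, because the image of the resulting
graph in $X\times X_\Gamma$ is analytic by Remmert's theorem. For the rest
of this section $\Gamma$ is therefore torsion-free and $D$ has simple
normal crossings. We allow $\Gamma\cong\Z$ in the lemmas.

\subsubsection{The boundary components}

There is no $G$-fixed point in $X$. At such a point the action could be
linearized, and no 3-dimensional $G$-module has an open orbit. In
particular $D$ has no triple points. The one-dimensional orbits are smooth
rational curves, which we call \emph{orbit curves}.

By Potters' theorem and equivariant contraction to a minimal surface, each
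component $D_j$ is of one of three kinds.
\begin{itemize}
\item \emph{Fibered.} All orbits are curves, of self-intersection zero.
\item \emph{Rational with an open orbit.} Then $D_j$ is
$\PP_1\times\PP_1$ with the diagonal action, $\PP_2$ with an invariant
conic, or a Hirzebruch surface $\Sigma_n$ with $n\geq1$. Exactly one orbit
curve in $D_j$ has positive self-intersection $n_j$. There is at most one
other, and it has self-intersection $-n_j$.
\item \emph{Hopf.} Since $D_j$ contains no rational curve, it is
homogeneous and disjoint from the other components.
\end{itemize}

\begin{lem}\label{nohopf}
A Hopf component can occur only if $\Gamma\cong\Z$.
\end{lem}

\begin{proof}
A punctured tubular neighborhood of a Hopf component is a collar of an end
of $\Omega$, with first Betti number $1$ or $2$. But $\Omega$ is a
principal $SU_2$-bundle over $\mathbb H^3/\Gamma$. So each end also has a
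collar which is homotopy equivalent to an $SU_2$-bundle over a component
of $O/\Gamma$. Two collars of one end are homotopy equivalent, so this
component has genus one. If $\Gamma$ is trivial, the genus is zero. If
$\Gamma$ is non-elementary, the components of $O$ are hyperbolic and the
genus is at least two.
\end{proof}

\begin{notation}\label{chart}
Put $\lambda(t)=\mathrm{diag}(t^{-1},t)$ and
$n(u)=\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)$, so that
$\lambda(t)n(u)\lambda(t)^{-1}=n(t^2u)$. Let $L\subset D_1$ be an orbit
curve, and let $x\in L$ be the point fixed by the upper triangular group.
Linearizing $\lambda$ at $x$ gives an invariant surface germ $S$
transversal to $L$. It has coordinates $y,z$ on which $\lambda$ acts with
weights $p,q$, chosen so that $D_1\cap S=\{y=0\}$ and
$D\cap S\subset\{yz=0\}$. The map $(u,s)\mapsto n(u)s$ gives coordinates
$(u,y,z)$ near $x$, of weights $(2,p,q)$.
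\end{notation}

The weight at $x$ of a linearized line bundle on $L$ equals its degree. So
$q$ is the self-intersection of $L$ in $D_1$. If $\{z=0\}$ lies in a
component $D_2$, then $p$ is the self-intersection of $L$ in $D_2$.

Let $\sigma$ be the wedge product of a basis of $\fr g$, and let
$k_j\geq1$ be its order of vanishing along $D_j$. Let $l\ge0$ be its order
along $\{z=0\}$. Since $\sigma$ is $G$-invariant,
\begin{equation}\label{weights}
(k_1-1)p+(l-1)q=2.
\end{equation}

Only finitely many orbit curves have $pq>0$, because for these $x$ is an
isolated fixed point of $\lambda$. Blowing up such a curve replaces it by
orbit curves with weights $(p,q-p)$ or $(p-q,q)$. By the Euclidean
algorithm we may, and will, assume that $pq\le0$ for every orbit curve.

\begin{lem}\label{sink}
Every connected component of $D$ which is not a Hopf surface contains a
fibered component.
\end{lem}

\begin{proof}
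Otherwise all its components are rational with an open orbit. Among them
choose $D_1$ with $(k_1-1)/n_1$ maximal, and take $L\subset D_1$ with
$q=n_1$. Then $p\le0$, and \eqref{weights} gives $l\ge2$. So $L$ lies on a
second component $D_2$, with $l=k_2$ and $p=-n_2$. Now \eqref{weights}
reads
$$
\frac{k_2-1}{n_2}-\frac{k_1-1}{n_1}=\frac{2}{n_1n_2}>0,
$$
contradicting the choice of $D_1$.
\end{proof}

\subsubsection{Extending the matrix entries}

The entries $a,b,c,d$ are multivalued functions on $\Omega$ with monodromy
in $\Gamma$. Call a point of $D$ \emph{good} if they are single-valued and
meromorphic near it. The set of good points is open and $G$-stable.

The entries $c,d$ are the derivatives of $a,b$ along a field from
$\fr g$, so it suffices to consider $a$ and $b$. The form
$\omega=b\,da-a\,db$ is right invariant. It descends to $\Omega$ and is
constant on the fields from $\fr g$. Hence it is meromorphic on $X$.

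\begin{lem}\label{good}
Every point of $D$ outside the Hopf components is good. Along a fibered
component, in the coordinates of notation~\ref{chart}, $[a:b]$ is a
holomorphic function $\varphi(z)$ with values in $O$.
\end{lem}

\begin{proof}
In these coordinates $a$ and $b$ are independent of $u$ and homogeneous of
weight $-1$. Let $\gamma_y,\gamma_z\in\Gamma$ be the commuting monodromies
around $\{y=0\}$ and $\{z=0\}$. An orbit of $\lambda(S^1)$ lifts to a
closed loop in $G$. Therefore
\begin{equation}\label{mono}
\gamma_y^p\gamma_z^q=1.
\end{equation}

First let $D_1$ be fibered. Then $q=0$, and $p>0$ by \eqref{weights}. As
$\Gamma$ is torsion-free, $\gamma_y=1$. Homogeneity now forces $p=1$ and
$(a,b)=y^{-1}(a_0(z),b_0(z))$. So $\varphi=[a:b]$ is a possibly
multivalued function of $z$.

Let $s=(y,z)\in S\setminus D$ be represented by $g\in G$. As $t\to0$, the
point $\lambda(t)s$ converges to $(0,z)\in D$, so it leaves every compact
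subset of $\Omega$. For real $t$, the image of $\lambda(t)g$ in
$\mathbb H^3$ is a geodesic ray with endpoint $\varphi(z)$. A ray ending
in the limit set stays at bounded distance from the convex hull of that
set, which is compact modulo $\Gamma$. Hence $\varphi(z)\in O$.

The induced map to $O/\Gamma$ is injective in $z$. Indeed, let $s$ and
$s'$ have the same image. Then suitable representatives have proportional
first rows, so $s'=n(u)\lambda(t_0)s$ for some $u$ and $t_0$. The points
$\lambda(t)s'=n(t^2u)\lambda(tt_0)s$ and $\lambda(t)s$ have the same limit
as $t\to0$. Thus $z'=z$.

If $\{z=0\}\not\subset D$, there is nothing more to prove. Otherwise we
have an injective holomorphic map from a punctured disc to the compact
Riemann surface $O/\Gamma$. It has no essential singularity, so it extends
over $z=0$. Since $O\to O/\Gamma$ is a covering, $\varphi$ is
single-valued and extends holomorphically with values in $O$. The group
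$\Gamma$ acts freely on $O$, so $\gamma_z=1$. Finally, the identity
$b^2\,d(a/b)=\omega$ shows that $b$, and hence $a$, is meromorphic. So all
points of fibered components are good.

Next let $D_1$ be rational with an open orbit and contain a good point.
Then its open orbit is good. We show that each orbit curve $L\subset D_1$
is good. We have $\gamma_y=1$ and $q\ne0$, so $\gamma_z=1$ by
\eqref{mono}. The Laurent expansions of $a$ and $b$ involve only monomials
$y^iz^j$ with $pi+qj=-1$, and the exponents $i$ are bounded below. Since
$pq\le0$, the exponents $j=(-1-pi)/q$ are bounded below as well. So all of
$D_1$ is good. The lemma now follows from lemma~\ref{sink} by
connectedness.
\end{proof}

\begin{proof}[Proof of proposition~\ref{unique}]
By lemmas~\ref{nohopf} and~\ref{good}, all points of $D$ are good. So
$G\to G/\Gamma$ extends to an unramified $\Gamma$-cover $\hat X\to X$, and
the inclusion $G\subset Q$ extends to a meromorphic map
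$f:\hat X\dashrightarrow Q$, equivariant for $G$ and $\Gamma$. Its graph
modulo $\Gamma$ is a modification of $X$. Replacing $X$ by a resolution of
this modification, and arranging $pq\le0$ again, we may assume that $f$ is
holomorphic.

Boundary points of $\hat X$ have isotropy of positive dimension, so they
map to $\PP_1\times\PP_1$. The row space of the image is $G$-invariant. It
is therefore constant on each boundary component with an open orbit. On a
fibered component it is $\varphi$, with values in $O$. By
lemma~\ref{sink} it lies in $O$ everywhere. Thus
$f(\hat X)\subset W_\Gamma$, and $f$ descends to a holomorphic map
$X\to X_\Gamma$ which is the identity on $\Omega$.
\end{proof}

For corollary~\ref{adim} we need one fact about the excluded case.

\begin{lem}\label{cyclic}
If $\Gamma\cong\Z$, then $X$ has a non-constant meromorphic function.
\end{lem}

\begin{proof}
By proposition~\ref{cc} we may take $\Gamma$ diagonal. The product of the
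entries $a$ and $d$ is then a holomorphic function on $\Omega$. By
lemma~\ref{good} it suffices to show that the entries have polynomial
growth in sectors along a Hopf component $D_1$.

Since $D_1$ is a compact homogeneous surface, it has a point $x$ whose
isotropy group has the upper unipotent group as identity component and
contains some $\lambda(t_0)$ with $|t_0|\ne1$. Near $x$ the lower
triangular group acts locally freely. Its local orbit space is a disc with
coordinate $y$, where $D_1=\{y=0\}$, and $a/b$ is a locally injective
multivalued function of $y\ne0$.

The element $\lambda(t_0)$ acts on this disc, with multiplier $\mu$ say.
Invariance of $\sigma$ gives $\mu^{k_1-1}=t_0^2$. So $|\mu|\ne1$, and we
may take the action to be $y\mapsto\mu y$. The Schwarzian derivative of
$a/b$ is a single-valued quadratic differential invariant under this map,
hence a constant multiple of $dy^2/y^2$. Thus $a/b$ is a M\"obius
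transform of $y^\nu$ or of $\log y$. The identity
$b^2\,d(a/b)=\omega$ now gives polynomial growth for $a$ and $b$, and so
for their derivatives $c$ and $d$.
\end{proof}

\section{Proof of theorem~\ref{main}}\label{s7}

It remains to factor the bimeromorphic maps in part (A). As in \cite{Ke},
the reason is the absence of fixed points.

\begin{lem}\label{factor}
An equivariant bimeromorphic map $X\dashrightarrow X'$ between
compactifications of $SL_2/\Gamma$ factors as
$X\leftarrow\tilde X\rightarrow X'$, where both arrows are sequences of
blow-ups of orbit curves.
\end{lem}

\begin{proof}
A $G$-stable analytic subset of codimension at least two is a finite
disjoint union of orbit curves. Near the point $x$ of such a curve, the
flow $n(u)$ identifies the manifold with the product of a disc and a
transversal surface $S$. Blowing up the curve amounts to blowing up a
point of $S$.

The given map has the form $(u,s)\mapsto n(u)f(s)$, with $f$ meromorphic
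on $S$. Finitely many blow-ups at points of indeterminacy make $f$
holomorphic. By equivariance we obtain a morphism $\tilde X\to X'$. Over a
product chart of $X'$, this morphism is the product of the identity with a
proper modification of smooth surfaces. Such a modification is a sequence
of point blow-ups. By equivariance again, $\tilde X\to X'$ is a sequence
of blow-ups of orbit curves.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
Part (A) follows from propositions~\ref{cc} and~\ref{unique} and
lemma~\ref{factor}.

For part (B), suppose first that $\dim G=3$. Then $G$ is solvable and
proposition~\ref{solvable} applies. If $\dim G>3$, take the fibration
$X\to Y$ of proposition~\ref{fibration}. The base is not a point, since
otherwise $H^0$ would be normal in $G$, hence trivial. If $Y$ is a curve
or a surface, apply proposition~\ref{curve} or~\ref{surface}. If
$\dim Y=3$, then $\Omega\cong V$, and an equivariant resolution of $Y$ is
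of type (1).
\end{proof}

\begin{proof}[Proof of corollary~\ref{adim}]
If $\Aut^0(X)$ is not solvable, then $SL_2$ acts non-trivially on $X$. The
isotropy algebra at a general point defines a meromorphic map to a
Grassmannian. If $X$ has algebraic dimension zero, this map is constant.
The generic isotropy algebra is then a proper ideal, hence zero, and there
is an open orbit $SL_2/\Gamma$.

By theorem~\ref{main}, $\Gamma$ is convex cocompact. Algebraic dimension
is unchanged by finite covers and modifications. So
proposition~\ref{unique} excludes finite $\Gamma$, and lemma~\ref{cyclic}
excludes $\Gamma$ virtually $\Z$. Thus $\Gamma$ is non-elementary, and $X$
is equivariantly bimeromorphic to $X_\Gamma$.

Conversely, a non-elementary $\Gamma$ is Zariski dense in $SL_2$. By the
theorem of Huckleberry and Margulis \cite{HM}, all meromorphic functions
on $SL_2/\Gamma$ are then constant.
\end{proof}

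\end{document}
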